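\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-nonumber}{Theorem}
\newtheorem*{prop-nonumber}{Proposition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\def\ZZ{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\IGC{\overline{C_{\infty}}}
\def\uth{\underline{\theta}}
\def\oth{\overline{\theta}}

\title[A short proof of transfinite mutation equivalence]{A short proof of transfinite mutation equivalence in the completed infinity-gon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baur and Gratz that any two triangulations of the completed infinity-gon are transfinitely mutation equivalent. We use a single operation, which mutates the arcs passing over a fixed vertex from the inside out, and we need neither a classification of triangulations nor any interlacing of infinite sequences. The proof also shows that arcs common to the two triangulations never have to be mutated.
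\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Any two triangulations of a polygon are related by finitely many diagonal flips. This fact, together with its extension to marked surfaces, is basic to the construction of cluster algebras from surfaces (cf.\ \cite{FST}). It fails when there are infinitely many marked points, as for the $\infty$-gon, whose triangulations appear in the cluster category of \cite{HJ} and in the cluster algebras of \cite{GG}.

Baur and Gratz \cite{BG} recovered connectedness for the completed $\infty$-gon, whose vertices are the integers and two points $\pm\infty$. They allow a convergent infinite sequence of flips, followed by the addition of arcs ending at $\pm\infty$, and call this a completed mutation. The limit of a sequence of completed mutations is a transfinite mutation. Their connectedness theorem \cite[Theorem~6.9]{BG} has since been applied to the $A_\infty$ curve singularity in \cite{ACFGS}. Its proof sorts triangulations by their fountains, determines the strong mutation equivalence classes, joins representatives of these classes by explicit mutations, and assembles the pieces by interlacing infinite sequences.

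In this paper we prove the theorem directly from the definitions, in a slightly sharper form.

\begin{thm-nonumber}[Theorem~\ref{T:main}]
All triangulations of the completed $\infty$-gon are transfinitely mutation equivalent. Moreover, a transfinite mutation from $T$ to $T'$ can be chosen so that no arc of $T'$ is ever mutated.
\end{thm-nonumber}

The idea is that, whatever the triangulation looks like, its arcs passing over a fixed integer $p$ form a well-ordered chain. Flipping the innermost one gives an arc that ends at $p$, so we can work through the chain from the inside out without ever flipping a new arc. Doing this at the endpoints of a given arc yields the following statement.

\begin{prop-nonumber}[Proposition~\ref{P:one arc}]
Any arc $\gamma$ can be brought into any triangulation by at most four completed mutations, in which only arcs crossing $\gamma$ are mutated.
\end{prop-nonumber}

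The theorem follows on applying this to the arcs of $T'$ one after another. No result of \cite{BG}, or of any other paper, is used. In particular, the preorder and the classification of strong mutation equivalence classes established in \cite{BG} are not needed, and we do not reprove them.

Clearing the crossings of an arc by flips that start from one endpoint is a classical technique for finite surfaces, due to Mosher \cite{M} and Hatcher \cite{H}. Special cases of the infinite sequences we use, such as the one that shifts a fountain, occur in \cite{BG} and in the work of \c{C}anak\c{c}\i{} and Felikson \cite{CF}. The latter is the closest to ours. It proves connectedness for surfaces with finitely many accumulation points, for a somewhat different notion of infinite mutation, and shows that a common arc can be kept throughout. To our knowledge, the plan of producing the arcs of the target one at a time is also due to \cite{CF} in the infinite setting. The proofs there cut the surface into elementary domains of five types. Our contribution is that, for the completed $\infty$-gon, one lemma on the chain over a vertex (Lemma~\ref{L:comb}) replaces both this decomposition and the classification in \cite{BG}.

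\section{Triangulations of the completed infinity-gon}

Throughout we use the combinatorial model and the notions of mutation from \cite{BG}, and we recall each definition where it is first needed.

\begin{defi}
The vertices of the \emph{completed $\infty$-gon} $\IGC$ are the elements of the ordered set $\ZZ\cup\{\pm\infty\}$. A pair of vertices $(i,j)$ with $i<j$ is an \emph{edge} if $i\in\ZZ$ and $j=i+1$, and an \emph{arc} otherwise. We write $\E$ for the set of edges. An arc between two integers is \emph{peripheral}. The other arcs are the \emph{adic curves} $\alpha_m=(-\infty,m)$ and the \emph{Pr\"ufer curves} $\pi_m=(m,\infty)$, for $m\in\ZZ$, and the \emph{generic curve} $z=(-\infty,\infty)$.

Two pairs $(i,j)$ and $(k,l)$ \emph{cross} if $i<k<j<l$ or $k<i<l<j$. A \emph{triangulation} is a maximal set of pairwise non-crossing arcs.
\end{defi}

By maximality, a pair that crosses no arc of a triangulation $T$ lies in $T\cup\E$. For example, $z\in T$. We use this constantly, along with the following observation, which is evident when the vertices are placed on a circle.

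\begin{rmq}\label{R:triangle}
An arc that crosses one side of a triangle either crosses a second side or ends at the opposite vertex.
\end{rmq}

\begin{defi}
An arc $(i,j)$ \emph{covers} a vertex $p$ if $i<p<j$. For a triangulation $T$ and $p\in\ZZ$, we denote by $\mathbf{C}_p(T)$ the set of arcs of $T$ that cover $p$, ordered by inclusion of the intervals $[i,j]$.
\end{defi}

Non-crossing arcs that cover the same vertex are nested, so $\mathbf{C}_p(T)$ is a chain, with largest element $z$. It is well-ordered: in a non-empty subset, take the least right endpoint, and then the greatest left endpoint that occurs with it.

\section{Mutations of triangulations}

In this section we show that the innermost arc over a vertex can be flipped towards that vertex.

\begin{defi}
An arc $\theta$ of a triangulation $T$ is \emph{mutable} if exchanging it for some arc $\theta'\neq\theta$ gives a triangulation, which is then denoted by $\mu_\theta(T)$. We put $\mu_\theta(\theta)=\theta'$, and $\mu_\theta(\gamma)=\gamma$ for the other arcs $\gamma\in T$.
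\end{defi}

\begin{rmq}\label{R:flip}
Suppose that $\theta\in T$ is a diagonal of a quadrilateral with sides in $T\cup\E$, and let $\theta'$ be the other diagonal. By Remark~\ref{R:triangle}, an arc that crosses one diagonal and none of the sides is the other diagonal. Hence $\theta$ is the only arc of $T$ crossing $\theta'$, and $\theta'$ is the only arc outside $T$ that crosses no arc of $T\setminus\{\theta\}$. Thus $\theta$ is mutable and $\mu_\theta(\theta)=\theta'$.
\end{rmq}

\begin{lem}\label{L:innermost}
Let $T$ be a triangulation, let $p\in\ZZ$, and suppose that the least element $\theta=(i,j)$ of $\mathbf{C}_p(T)$ is not $z$. Then $(i,p)$ and $(p,j)$ lie in $T\cup\E$, the arc $\theta$ is mutable, and $\mu_\theta(\theta)$ ends at $p$.
\end{lem}

\begin{proof}
Let $(k,l)$ be the successor of $\theta$ in $\mathbf{C}_p(T)$, so that $k\leq i<p<j\leq l$, and set $Q=\{k,i,p,j,l\}$. Consider an arc $\delta\in T\setminus\{\theta\}$. If $\delta$ covers $p$, then its interval contains all of $Q$. If it does not, then it covers no point of $Q$, as otherwise it would cross $(i,j)$ or $(k,l)$. In neither case does $\delta$ cross a pair of points of $Q$.

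So every pair of points of $Q$ that does not cross $\theta$ lies in $T\cup\E$. This applies to $(i,p)$ and $(p,j)$. It also applies to $(k,j)$ and $(i,l)$, which therefore do not cross, and this forces $k=i$ or $j=l$. Hence $Q$ is a quadrilateral with sides in $T\cup\E$. One diagonal is $\theta$ and the other ends at $p$ (cf.\ Figure~\ref{fig:flip}), and Remark~\ref{R:flip} applies.
\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=.85]
\tikzstyle{every node}=[font=\small]
\draw (-.5,0) -- (5,0);
\draw (0,.1) -- (0,-.1) node[below]{$k=i$};
\draw (1.5,.1) -- (1.5,-.1) node[below]{$p$};
\draw (3,.1) -- (3,-.1) node[below]{$j$};
\draw (4.5,.1) -- (4.5,-.1) node[below]{$l$};
\draw (0,0) to[out=50,in=130] (1.5,0);
\draw (1.5,0) to[out=50,in=130] (3,0);
\draw (3,0) to[out=50,in=130] (4.5,0);
\draw (0,0) to[out=80,in=100] (4.5,0);
\draw[very thick] (0,0) to[out=65,in=115] (3,0);
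\draw[dashed] (1.5,0) to[out=65,in=115] (4.5,0);

\draw (6.5,0) -- (12,0);
\draw (7,.1) -- (7,-.1) node[below]{$k$};
\draw (8.5,.1) -- (8.5,-.1) node[below]{$i$};
\draw (10,.1) -- (10,-.1) node[below]{$p$};
\draw (11.5,.1) -- (11.5,-.1) node[below]{$j=l$};
\draw (7,0) to[out=50,in=130] (8.5,0);
\draw (8.5,0) to[out=50,in=130] (10,0);
\draw (10,0) to[out=50,in=130] (11.5,0);
\draw (7,0) to[out=80,in=100] (11.5,0);
\draw[very thick] (8.5,0) to[out=65,in=115] (11.5,0);
\draw[dashed] (7,0) to[out=65,in=115] (10,0);
\end{tikzpicture}
\end{center}
\caption{The innermost arc over $p$ (bold) and its flip (dashed)}\label{fig:flip}
\end{figure}

\section{Completed mutations}

We now iterate Lemma~\ref{L:innermost}, possibly infinitely often, in order to create a prescribed arc.

\begin{defi}[{\cite[Definitions~3.1 and~5.2]{BG}}]
Let $T$ be a triangulation. A finite or infinite sequence of arcs $\uth=(\theta_1,\theta_2,\ldots)$ is \emph{$T$-admissible} if
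\begin{enumerate}
\item each $\theta_n$ is mutable in $\mu_{\theta_{n-1}}\circ\dots\circ\mu_{\theta_1}(T)$, and
\item for each $\gamma\in T$, the arcs $\mu_{\theta_n}\circ\dots\circ\mu_{\theta_1}(\gamma)$ change only finitely often as $n$ grows.
\end{enumerate}
The set of final values in (2) is denoted by $\mu_{\uth}(T)$. The sequence leaves $\gamma\in T$ \emph{untouched} if $\gamma$ is not one of its entries.

To form the \emph{completed mutation} $\overline{\mu_{\uth}}(T)$, first add to $\mu_{\uth}(T)$ all Pr\"ufer curves that cross none of its arcs, and then add all adic curves that cross no arc of the enlarged set.
\end{defi}

It is convenient to allow the empty sequence, although this can be avoided (cf.\ Remark~\ref{R:empty}).

\begin{lem}\label{L:comb}
Let $T$ be a triangulation and $p\in\ZZ$. Let $\uth=(\theta_1,\theta_2,\ldots)$ be a finite or infinite sequence in which $\theta_n$ is the $n$-th smallest element of $\mathbf{C}_p(T)$ and no entry is $z$. Then $\uth$ is $T$-admissible, and $\overline{\mu_{\uth}}(T)$ is a triangulation. It is obtained from $T$ by removing the $\theta_n$ and adding arcs that end at $p$.
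\end{lem}

\begin{proof}
An arc that ends at $p$ does not cover $p$. So by induction and Lemma~\ref{L:innermost}, the arc $\theta_n=(i_n,j_n)$ is the innermost one over $p$ when its turn comes, and it flips to an arc $\theta'_n$ ending at $p$. No $\theta'_n$ is flipped later. Hence $\uth$ is admissible, and
\[
N:=\mu_{\uth}(T)=\bigl(T\setminus\{\theta_1,\theta_2,\ldots\}\bigr)\cup\{\theta'_1,\theta'_2,\ldots\}.
\]
Any two arcs of $N$ are present together after finitely many flips, so they do not cross. By Lemma~\ref{L:innermost}, the pairs $(i_n,p)$ and $(p,j_n)$ are edges or are present when $\theta_n$ is flipped. They do not cover $p$, so they lie in $N\cup\E$.

Let $\delta\notin N$ be an arc that crosses no arc of $N$. We claim that $\delta$ is $\alpha_p$ or $\pi_p$. This proves the lemma: as $\alpha_p$ and $\pi_p$ do not cross, adding all such $\delta$ to $N$ gives a triangulation, and this triangulation is $\overline{\mu_{\uth}}(T)$.

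The triangulation reached after $m$ flips is contained in $N\cup\{\theta_n\mid n>m\}$. The arc $\delta$ is not in this set, since $\theta_n$ crosses $\theta'_n\in N$. So $\delta$ crosses some $\theta_n$ with $n>m$. As $m$ was arbitrary, $\uth$ is infinite and $\delta$ crosses infinitely many $\theta_n$. It crosses neither $(i_n,p)$ nor $(p,j_n)$, so by Remark~\ref{R:triangle} it ends at $p$. Its other endpoint $w$ lies outside infinitely many of the nested intervals $[i_n,j_n]$, and hence outside all of them.

Suppose that $p<w<\infty$. Then the $j_n$ are eventually equal to some integer $j$ with $p<j<w$, and so the $i_n$ eventually decrease strictly to $-\infty$. An arc crossing $\alpha_j$ would cross $\theta_n$ for large $n$, so $\alpha_j\in T$. Since $\alpha_j$ is strictly larger than every $\theta_n$, it lies in $N$. But it crosses $\delta=(p,w)$, a contradiction. The case $-\infty<w<p$ is symmetric. Thus $w=\pm\infty$, as claimed.
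\end{proof}

\begin{prop}\label{P:one arc}
Let $T$ be a triangulation and $\gamma$ an arc. Then at most four successive completed mutations, in which only arcs crossing $\gamma$ are mutated, take $T$ to a triangulation containing $\gamma$. Each of them yields a triangulation.
\end{prop}

\begin{proof}
Write $\gamma=(p,q)$. Every arc that crosses $\gamma$ covers an integer endpoint of $\gamma$.

Suppose that $p\in\ZZ$. An arc $(i,j)$ covering $p$ crosses $\gamma$ exactly when $j<q$. So the arcs of $\mathbf{C}_p(T)$ that cross $\gamma$ form an initial segment, consisting of peripheral arcs followed by adic curves. Each of these peripheral arcs has finitely many predecessors, so Lemma~\ref{L:comb} removes them all in one completed mutation. The new arcs end at $p$, so they neither cover $p$ nor cross $\gamma$. Now each of the adic curves has finitely many predecessors, and a second application of Lemma~\ref{L:comb} removes these as well.

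If $q\in\ZZ$, we then do the same at $q$, with Pr\"ufer curves in place of adic curves. Again the new arcs do not cross $\gamma$. No arc of the final triangulation crosses $\gamma$, so this triangulation contains $\gamma$.
\end{proof}

\begin{exmp}
Let $T=\{(k,1)\mid k\leq-1\}\cup\{\alpha_j\mid j\geq1\}\cup\{z\}$ and $\gamma=\pi_0$. The chain $\mathbf{C}_0(T)$ is
\[
(-1,1),\ (-2,1),\ (-3,1),\ \ldots,\ \alpha_1,\ \alpha_2,\ \alpha_3,\ \ldots,\ z.
\]
The first completed mutation replaces the peripheral arcs by $(-2,0),(-3,0),\ldots$ and adds $\alpha_0$. Only now is $\alpha_1$ mutable. The second replaces $\alpha_1,\alpha_2,\ldots$ by $(0,2),(0,3),\ldots$ and adds $\pi_0$.
\end{exmp}

\section{Transfinite mutations}

It remains to apply Proposition~\ref{P:one arc} to each arc of the target in turn.

\begin{defi}[{\cite[Definitions~6.1 and~6.7]{BG}}]
Let $T=T_1$ be a triangulation. A \emph{$T$-admissible composition of completed mutations} is a sequence $\oth=(\uth^1,\uth^2,\ldots)$ in which each $\uth^k$ is $T_k$-admissible, where $T_{k+1}=\overline{\mu_{\uth^k}}(T_k)$. The associated \emph{transfinite mutation} is
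\[
\mu_{\oth}(T)=\bigcup_{i}\bigl\{\gamma\in T_i \bigm| \gamma \text{ is left untouched by } \uth^k \text{ for all } k\geq i\bigr\}.
\]
Two triangulations are \emph{transfinitely mutation equivalent} if each is a transfinite mutation of the other.
\end{defi}

\begin{theorem}\label{T:main}
For any triangulations $T$ and $T'$ of $\IGC$ there is a $T$-admissible composition of completed mutations $\oth$ with $\mu_{\oth}(T)=T'$, in which no arc of $T'$ is mutated. In particular, all triangulations of $\IGC$ are transfinitely mutation equivalent.
\end{theorem}

\begin{proof}
There are countably many arcs, so we can write $T'=\{\gamma_1,\gamma_2,\ldots\}$. Starting from $T$, apply Proposition~\ref{P:one arc} to $\gamma_1$, then to $\gamma_2$ in the resulting triangulation, and so on. Use exactly four completed mutations each time, some of them possibly empty. This gives a $T$-admissible composition $\oth$ with $\gamma_n\in T_{4n+1}$ for all $n$.

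Every arc that is mutated crosses an arc of $T'$, and so does not belong to $T'$. Hence $\gamma_n$ is untouched from $T_{4n+1}$ onwards, and $T'\subseteq\mu_{\oth}(T)$. Any two arcs of $\mu_{\oth}(T)$ lie in a common triangulation $T_k$, so they do not cross. By the maximality of $T'$ we conclude that $\mu_{\oth}(T)=T'$. Exchanging $T$ and $T'$ gives the last statement.
\end{proof}

\begin{rmq}
The proof of Lemma~\ref{L:comb} shows that only one triangulation contains $\mu_{\uth}(T)$. So the same composition $\oth$ works for the adic completion of \cite{BG}, in which adic curves are added before Pr\"ufer curves.
\end{rmq}

\begin{rmq}\label{R:empty}
The equivalence also holds if empty sequences are forbidden. To see this, note that if the innermost arc over $p$ is $(i,j)$, then $(i,p)$ and $(p,j)$ are edges or belong to the triangulation. This is Lemma~\ref{L:innermost} for $(i,j)\neq z$, and follows from maximality for $(i,j)=z$. Hence distinct integers have distinct innermost arcs, and by Lemma~\ref{L:innermost} every triangulation has infinitely many mutable arcs. We can therefore replace each empty sequence in $\oth$ by one that flips an arc and flips it back, choosing a different arc every time. The $T_k$ do not change, and each arc of $T'$ is still untouched from some point on.
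\end{rmq}

\end{document}
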